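\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\def\m{\mathfrak m}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\xx{\boldsymbol x}\def\yy{\boldsymbol y}\def\zz{\boldsymbol z}
\def\ww{\boldsymbol w}\def\vv{\boldsymbol v}
\def\H{\mathsf H}\def\K{\mathsf K}\def\C{\mathsf C}\def\syz{\mathsf\Omega}
\def\V{\mathsf V}\def\D{\mathsf D}\def\e{\mathsf e}
\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\Ext{\operatorname{\mathsf{Ext}}}\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\sHom{\operatorname{\underline{\mathsf{Hom}}}}
\def\sEnd{\operatorname{\underline{\mathsf{End}}}}
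\def\mod{\operatorname{\mathsf{mod}}}\def\fl{\operatorname{\mathsf{fl}}}
\def\depth{\operatorname{\mathsf{depth}}}\def\spec{\operatorname{\mathsf{Spec}}}
\def\pr{\operatorname{\mathsf{pr}}}
\def\db{\mathbf D_{\mathrm b}}\def\RG{\mathbf R\Gamma_{\m}}

\begin{document}
\title{Reconstruction from Koszul homology with one extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Takahashi proved that a finitely generated module $M$ over a commutative noetherian ring, locally free off the zero set of $n$ elements, can be recovered from Koszul homology by syzygies, a direct summand and $n$ extensions. We show that one extension is enough, for a suitable sequence of $3\lceil n/2\rceil$ elements with the same zero set, and that two are enough for a suitable sequence of $n$ elements. Only the zeroth and first Koszul homologies are used. The first bound is optimal for every $n\ge1$, and the second for every $n\ge3$.
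\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, $M$ a finitely generated $R$-module, and $\xx=x_1,\dots,x_n$ a sequence such that $M$ is locally free on $\D(\xx)$. Takahashi \cite[Theorem 1.1]{T} showed that, for some $k$, the module $M$ is a direct summand of a module obtained from syzygies of the Koszul homologies $\H_0(\xx^k,M),\dots,\H_n(\xx^k,M)$ by $n$ extensions. The case of a regular sequence goes back to \cite[Proposition 2.2]{stcm}.

It follows that over a local ring of dimension $d$, a module that is locally free on the punctured spectrum is reached from syzygies of finite length modules in $d$ extensions. Bahlekeh, Hakimian, Salarian and Takahashi \cite[Theorem 4.1]{BHST} lowered this number to $d-\depth M$. In the singularity category no extension is needed, by the recent result \cite[Proposition 8]{S}. Passing to that category loses all modules of finite projective dimension, however, and the bounds for $M$ itself still grow with $n$ or $d$.

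We prove that the number of extensions is bounded by an absolute constant, and we find the best constant.

\begin{thm}\label{main}
Let $R$ be a commutative noetherian ring and $M$ a finitely generated $R$-module which is locally free on $\D(\xx)$, where $\xx=x_1,\dots,x_n$ and $n\ge1$.
\begin{enumerate}[\rm(1)]
\item There are a sequence $\yy$ of $3\lceil n/2\rceil$ elements of $(\xx)$ with $\V(\yy)=\V(\xx)$ and an exact sequence
$$
0\to\bigoplus_{j=1}^{\lceil n/2\rceil}\syz^{2j-1}\H_1(\yy,M)\to E\to\bigoplus_{j=0}^{\lfloor n/2\rfloor}\syz^{2j}\H_0(\yy,M)^{\oplus(j+1)}\to0
$$
such that $M$ is a direct summand of $E$.
\item There is a sequence $\yy$ of $n$ elements of $(\xx)$ with $\V(\yy)=\V(\xx)$ such that $M$ is obtained from sums of syzygies of $\H_0(\yy,M)$ and $\H_1(\yy,M)$ by two extensions and one direct summand. For $n\le2$ one extension is enough.
\item Suppose that $R$ is local and that $\xx$ is a regular sequence, or that $\xx$ is a system of parameters and $R$ is generalized Cohen--Macaulay. Then two extensions are enough for $\yy=\xx^k$, for all large $k$.
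\end{enumerate}
\end{thm}

As in \cite{T}, only syzygies of order at most $n$ occur. Neither count can be lowered.

\begin{thm}\label{sharp}
\begin{enumerate}[\rm(1)]
\item Let $R$ be a local ring of positive depth that is not a discrete valuation ring. Then some module, locally free on the punctured spectrum, is not a direct summand of a sum of syzygies of finite length modules and free modules.
\item For each $n\ge3$ there are a regular local ring $(R,\m)$ of dimension $n$ and a module $M$, locally free on the punctured spectrum, with the following property. For no system of parameters $\yy$ in $\m^3$ is $M$ obtained from sums of syzygies of the modules $\H_i(\yy,M)$ by one extension and direct summands.
\end{enumerate}
\end{thm}

Thus the optimal number of extensions is $1$ if the sequence may be lengthened. For sequences of the original length $n$, it is $1$ when $n\le2$ and $2$ when $n\ge3$. In the situation of Theorem \ref{main}(3), the number $n$ in Takahashi's theorem can be replaced by $2$, and in general not by $1$, with no change of sequence. For arbitrary $\xx$ our sequences $\yy$ are not of the form $\xx^k$; see Remark \ref{open}.

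For $\Phi\subseteq\spec R$, let $\mod^\Phi(R)$ consist of the modules that are locally free outside $\Phi$, and $\e^\Phi(R)$ of those that vanish outside $\Phi$. In the notation of Definition \ref{ball} we obtain the following.

\begin{cor}\label{gen}
One has $\mod^\Phi(R)=[\e^\Phi(R)]_2$ for every $\Phi\subseteq\spec R$. In particular, over any local ring, the modules that are locally free on the punctured spectrum form the ball $[\fl R]_2$.
\end{cor}

Section \ref{basic} collects definitions and standard facts. Theorem \ref{main} is proved in Section \ref{recon} and Theorem \ref{sharp} in Section \ref{opt}. Section \ref{subcat} treats generation of subcategories.

\section{Basic definitions}\label{basic}

\begin{conv}
The ring $R$ is commutative and noetherian. Modules are finitely generated, except for those arising from local cohomology. Syzygies are determined up to projective summands, and $\syz^0L=L$. We write $\db(R)$ for the bounded derived category, $\sHom$ and $\sEnd$ for homomorphisms modulo those factoring through projective modules, and $\fl R$ for the category of modules of finite length.

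In Sections \ref{basic} and \ref{recon} we fix $M$ and $\xx$ as in Theorem \ref{main} and put $I=(\xx)$. A module is called \emph{torsion} if a power of $I$ annihilates it. The support of $\sEnd(M)$ is the nonfree locus of $M$, so we may fix $c\ge1$ with $I^c\sEnd(M)=0$.
\end{conv}

\begin{dfn}[\cite{DT}]\label{ball}
For a class $\X$ of modules, $[\X]$ consists of the direct summands of finite sums of projective modules and modules $\syz^iX$ with $X\in\X$, $i\ge0$. The class $\X\bullet\Y$ consists of the direct summands of the modules $E$ that fit into an exact sequence $0\to A\to E\to B\to0$ with $A\in[\X]$ and $B\in[\Y]$. Put $[\X]_1=[\X]$ and $[\X]_r=[\X]_{r-1}\bullet\X$. Thus $[\X]_r$ allows $r-1$ extensions.
\end{dfn}

\begin{dfn}
For $X\in\db(R)$, choose a bounded above resolution $P$ of $X$ by finitely generated projective modules, and let $\C(X)$ be the cokernel of $P^{-1}\to P^0$.
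\end{dfn}

\begin{rem}\label{C}
(1) A null-homotopic map $P\to P'$ induces a map of cokernels that factors through $P^1$. Hence $\C$ is an $R$-linear functor from $\db(R)$ to the stable category of modules. One has $\C(L[-i])=\syz^iL$ for a module $L$ and $i\ge0$.

(2) An exact triangle $A\to Y\to B\rightsquigarrow$ with $\H^{-1}(B)=0$ gives an exact sequence $0\to\C(A)\to\C(Y)\to\C(B)\to0$. Indeed, any resolutions of $A$ and $B$ fit into a degreewise split exact sequence whose middle term resolves $Y$. Delete the terms of positive degree and take cohomology.
\end{rem}

\begin{dfn}
Let $\zz=z_1,\dots,z_r$ be a sequence and $0\le s\le r$. Write $K(s)=\K(z_1,\dots,z_s;M)$ for the Koszul complex, with exterior generators $e_1,\dots,e_s$. We also index it cohomologically, by $K(s)^i=K(s)_{s-i}$. Let
$$
\pi_s:K(r)\to K(s),\qquad \pi_s(\eta\wedge e_{s+1}\wedge\dots\wedge e_r)=\eta,
$$
be the map that kills the basis elements not divisible by $e_{s+1}\wedge\dots\wedge e_r$. It is a chain map preserving cohomological degree. In particular we have $\pi_0:K(r)\to M$, which is the identity in degree $0$.
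\end{dfn}

\begin{dfn}[cf.\ \cite{STC}]
A sequence $g_1,\dots,g_r$ is \emph{filter regular} if the kernel of $g_s$ on $M/(g_1,\dots,g_{s-1})M$ is torsion for each $s$.
\end{dfn}

\begin{rem}\label{fr}
(1) The ideal $I$ is generated by a filter regular sequence $g_1,\dots,g_n$ with $g_s\in x_s+(x_{s+1},\dots,x_n)$. Indeed, given $g_1,\dots,g_{s-1}$, an associated prime of $M/(g_1,\dots,g_{s-1})M$ that does not contain $I$ does not contain $(x_s,\dots,x_n)$. By prime avoidance for cosets \cite[Theorem 124]{Ka}, we can choose $g_s$ outside all such primes.

(2) If $g_1,\dots,g_r$ is filter regular, so is $g_1^{k_1},\dots,g_r^{k_r}$ for all $k_s\ge1$. To see this, localize at the primes not containing $I$ and use that powers of a regular sequence form a regular sequence \cite[Theorem 16.1]{Mat}.

(3) Let $d:X'\to X$ be a homomorphism of modules, and let $T/dX'$ be the largest torsion submodule of $X/dX'$. By the Artin--Rees lemma, for each $t\ge0$ we have
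$$
I^{t'}X\cap T\subseteq d(I^tX')\qquad\text{for all }t'\gg0 .
$$
\end{rem}

\section{Reconstruction from the first two Koszul homologies}\label{recon}

Our plan is to factor $\pi_0$ through a complex that has very few layers. The following criterion produces such factorizations. Its first part is a functorial form of the splitting in \cite[Theorem 3.1]{T}. The second uses the familiar device of dividing a complex by an acyclic subcomplex, which the Artin--Rees lemma will supply.

\begin{lem}\label{crit}
Let $\zz=z_1,\dots,z_r$ be a sequence in $I^c$, and let $Y$ be a bounded complex.
\begin{enumerate}[\rm(1)]
\item If $\pi_0:K(r)\to M$ factors through $Y$ in $\db(R)$, then $M$ is a direct summand of the sum of $\C(Y)$ and a projective module.
\item Let $X$ be a bounded complex in degrees $\ge0$ with $X^0=M$. Let $U^i\subseteq X^i$ be submodules such that
\begin{equation}\label{U}
U^i\cap\operatorname{Ker}d^i\subseteq d(U^{i-1})\qquad\text{for all }i.
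\end{equation}
Put $\bar X^i=X^i/(U^i+dU^{i-1})$, and let $\nu:X\to\bar X$ be the projection. Suppose that there are chain maps
$$
\phi:K(r)\to Y,\qquad\psi:Y\to\bar X,\qquad\theta:K(r)\to X
$$
with $\psi\phi=\nu\theta$ and $\theta^0=1_M$. Then $\pi_0$ factors through $Y$ in $\db(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are exact triangles $K(s)\to K(s-1)\xrightarrow{z_s}K(s-1)\rightsquigarrow$. The functor $\sHom(M,-)$ is half exact, so Remark \ref{C}(2) gives exact sequences
$$
\sHom(M,\C K(s))\to\sHom(M,\C K(s-1))\xrightarrow{z_s}\sHom(M,\C K(s-1)).
$$
The second map is zero, as $z_s\sEnd(M)=0$. Hence $1_M$ lifts along $\C(\pi_0)$. So $M$ is a retract of $\C(Y)$ in the stable category, which is the assertion.

(2) If $u+du'$ is a cycle with $u\in U^i$ and $u'\in U^{i-1}$, then $u$ is a cycle, so $u\in dU^{i-1}$. Thus $U+dU$ is acyclic and $\nu$ is a quasi-isomorphism. If $p:X\to M$ is the projection onto $X^0$, then $\pi_0=p\theta=(p\nu^{-1}\psi)\phi$.
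\end{proof}

We now prove Theorem \ref{main}(1). The idea is to split a filter regular sequence into pairs $a,b$ and to replace each pair by $a^2,ab,b^2$. The linear relation between $a^2$ and $ab$ gives a map $\H_0\to\H_1$, and these maps join copies of a truncated Koszul complex into a long complex with only two layers.

\begin{thm}\label{one}
Let $g_1,\dots,g_n$ be a filter regular sequence generating $I$. Put $m=\lceil n/2\rceil$, and $g_{n+1}=0$ if $n$ is odd. There are positive integers $k_1,\dots,k_m$ such that, with $a_j=g_{2j-1}^{k_j}$ and $b_j=g_{2j}^{k_j}$, the conclusion of Theorem \ref{main}(1) holds for
$$
\yy=a_1^2,\,a_1b_1,\,b_1^2,\ \dots,\ a_m^2,\,a_mb_m,\,b_m^2 .
$$
\end{thm}

\begin{proof}
Clearly $\V(\yy)=\V(\xx)$. Put $\zz=a_1,b_1,\dots,a_m,b_m$, and call the terms of $\yy$ or $\zz$ with subscript $j$ its \emph{$j$th block}. The sequence $g_1,\dots,g_{2m}$ is filter regular also when $n$ is odd, since $M/IM$ is torsion.

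\medskip\noindent\emph{Step 1: the complex $X$ and the exponents.}
Put $N_j=M/(a_1^2,b_1,\dots,a_{j-1}^2,b_{j-1})M$. Let $X^0=M$, and let $X^{2j-1}=N_j^{\oplus2}$ and $X^{2j}=N_j$ for $1\le j\le m$, with differentials
$$
d^{2j-2}(u)=(-b_ju,\ a_j^2u),\qquad d^{2j-1}(u,v)=a_j^2u+b_jv .
$$
The cohomology modules of $X$ are $\H_2(a_j^2,b_j;N_j)$, $\H_1(a_j^2,b_j;N_j)$ and $N_{m+1}$. They are torsion for any choice of exponents, by Remark \ref{fr}(2). So the cycles of $X^i$ lie in $T^i$, where $T^i/dX^{i-1}$ is the largest torsion submodule of $X^i/dX^{i-1}$.

The module $T^i$ depends only on $d^{i-1}$. By Remark \ref{fr}(3), we can therefore choose $t_0,k_1,t_1,t_2,k_2,t_3,t_4,\dots$, in this order, so that $t_0\le t_1\le\dots\le t_{2m}$ and
$$
k_j\ge\max\{c,t_{2j-2}\},\qquad I^{t_i}X^i\cap T^i\subseteq d(I^{t_{i-1}}X^{i-1}),
$$
where $X^{-1}=0$. The submodules $U^i=I^{t_i}X^i$ satisfy \eqref{U}; let $\bar X$ be the resulting quotient. We record that
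\begin{equation}\label{blocks}
\parbox{0.85\textwidth}{the blocks of $\yy$ before the $j$th annihilate $X^{2j-1}$ and $X^{2j}$, and those after the $j$th annihilate $\bar X^{2j-1}$ and $\bar X^{2j}$.}
\end{equation}

\medskip\noindent\emph{Step 2: the complex $Y$.}
Let $G=\K(\yy,M)$, with differential $\partial$. Let $\alpha_j,\beta_j,\gamma_j$ be the exterior generators that map to $a_j^2,a_jb_j,b_j^2$. Write $H_i=\H_i(\yy,M)$ and $Q=G_1/\partial G_2$, so that
$$
0\to H_1\to Q\xrightarrow{\partial}M\to H_0\to0
$$
is exact. The element $\zeta_j=a_j\beta_j-b_j\alpha_j$ is a cycle of $\K(\yy,R)$. Multiplication by it is a map $M\to H_1$, which factors through $H_0$ because $\yy H_1=0$.

Put $Y^{2j-1}=Q$ for $1\le j\le m$, and
$$
Y^0=H_0,\qquad Y^{2j}=M\oplus H_0^{\oplus j}\quad(0<j<m),\qquad Y^{2m}=M .
$$
We write elements of $Y^{2j}$ as $(u;\ell_1,\dots,\ell_j)$. Here $u$ is read modulo $\yy M$ when $j=0$, and the $\ell_i$ are omitted when $j=m$. Define
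$$
d^{2j-1}(q)=(\partial q;0,\dots,0),\qquad
d^{2j}(u;\ell_1,\dots,\ell_j)=\zeta_{j+1}u+\sum_{i=1}^j\zeta_i\ell_i .
$$
This is a complex. It has the subcomplex $A=\bigoplus_{j=1}^mH_1[1-2j]$ with zero differential, and
\begin{equation}\label{layers}
Y/A\simeq\bigoplus_{j=0}^{m-1}H_0^{\oplus(j+1)}[-2j]\ \oplus\ H_0[-2m].
\end{equation}

\medskip\noindent\emph{Step 3: the map $\phi$.}
Put $c_j=a_1\cdots a_j$, with $c_0=1$, and let $c_{j,i}$ be this product with $a_i$ omitted. Define $\lambda_j:K(2j)_1\to G_1$ by
$$
e_{2i-1}\mapsto c_{j,i}\alpha_i,\qquad e_{2i}\mapsto c_{j,i}\beta_i\qquad(1\le i\le j).
$$
Then
\begin{equation}\label{lam}
\partial\lambda_j=c_jd,\qquad\lambda_jd(e_{2i-1}\wedge e_{2i})=c_{j,i}\zeta_i .
\end{equation}
Suppose that $z_p$ and $z_q$ belong to different blocks $i,l\le j$. Write $\lambda_j(e_p)=c_{j,i}\epsilon_p$ with $\epsilon_p\in\{\alpha_i,\beta_i\}$, and likewise for $q$. Since $\partial\epsilon_p=a_iz_p$ and $\partial\epsilon_q=a_lz_q$, we have
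\begin{equation}\label{cross}
\lambda_jd(e_p\wedge e_q)=\Bigl(\prod_{h\le j,\ h\ne i,l}a_h\Bigr)\,\partial(\epsilon_p\wedge\epsilon_q).
\end{equation}

For $\xi\in K(2m)^{2j}$ with $j<m$, let $\xi_i\in M$ be the coefficient of $e_{2i-1}\wedge e_{2i}$ in $\pi_{2j+2}\xi\in K(2j+2)_2$. Note that $\xi_{j+1}=\pi_{2j}\xi$. Define $\phi:K(2m)\to Y$ by
$$
\phi^{2j-1}=\lambda_j\pi_{2j},\qquad
\phi^{2j}(\xi)=(c_j\pi_{2j}\xi;\ c_{j+1,1}\xi_1,\dots,c_{j+1,j}\xi_j).
$$
For $\xi$ of degree $2j$, formulas \eqref{lam} and \eqref{cross} give, in $Q$,
$$
\phi^{2j+1}(d\xi)=\sum_{i=1}^{j+1}c_{j+1,i}\zeta_i\xi_i=d\phi^{2j}(\xi).
$$
For $\xi$ of degree $2j-1$, the first components of $\phi^{2j}(d\xi)$ and $d\phi^{2j-1}(\xi)$ agree by \eqref{lam}. The other components of $\phi^{2j}(d\xi)$ vanish in $H_0$. Indeed, $(d\xi)_i$ lies in the sum of the modules $(a_l,b_l)M$ with $l\le j+1$ and $l\ne i$, and $c_{j+1,i}$ is a multiple of each such $a_l$. So $\phi$ is a chain map.

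\medskip\noindent\emph{Step 4: the maps $\psi$ and $\theta$.}
Define $\mu_j:G_1\to X^{2j-1}$ by
$$
\alpha_ju\mapsto(u,0),\qquad\beta_ju\mapsto(0,a_ju),\qquad\gamma_ju\mapsto(0,b_ju),
$$
and by zero on the other blocks. Then
\begin{equation}\label{mu}
\mu_j(\zeta_ju)=(-b_ju,a_j^2u),\qquad\mu_j(\zeta_iu)=0\quad(i\ne j).
\end{equation}
We check that $\nu\mu_j$ kills $\partial G_2$. For a product of two generators, one of which is outside the $j$th block, this follows from \eqref{blocks}. The boundaries of $\alpha_j\wedge\beta_j$, $\alpha_j\wedge\gamma_j$ and $\beta_j\wedge\gamma_j$, with coefficient $u$, are sent to $d^{2j-2}(a_ju)$, $d^{2j-2}(b_ju)$ and $0$. These lie in $dU^{2j-2}$, since $a_j,b_j\in I^{t_{2j-2}}$.

So $\mu_j$ induces $\psi^{2j-1}:Q\to\bar X^{2j-1}$. Let $\psi^{2j}$ send $(u;\ell_1,\dots,\ell_j)$ to the class of $u$. This makes sense for $j=0$, as $\yy\subseteq I^{t_0}$. We have $\psi^{2j-1}d=d\psi^{2j-2}$ by \eqref{mu}. We also have $\psi^{2j}d=d\psi^{2j-1}$: it holds on the $j$th block by the definition of $\mu_j$, and on the other blocks by \eqref{blocks}.

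Finally, define $\theta:K(2m)\to X$ by $\theta^{2j}=c_j\pi_{2j}$ and $\theta^{2j-1}=\mu_j\lambda_j\pi_{2j}$. The image of $\lambda_j$ involves only the first $j$ blocks. By the first half of \eqref{blocks}, the map $\mu_j$ kills the right side of \eqref{cross}, and $d\mu_j\lambda_j=\partial\lambda_j$ as maps to $N_j$. Together with \eqref{lam} and \eqref{mu}, this shows that $\theta$ is a chain map. By construction $\theta^0=1_M$ and $\psi\phi=\nu\theta$.

\medskip\noindent\emph{Step 5: conclusion.}
By Lemma \ref{crit}(2), the map $\pi_0$ factors as $\phi$ followed by a morphism $Y\to M$. If $n$ is even, apply Lemma \ref{crit}(1) to $Y$, and Remark \ref{C} to the triangle $A\to Y\to Y/A\rightsquigarrow$. By \eqref{layers}, this gives the required exact sequence, once we add a projective summand to its first two terms and copies of $\syz^nH_0$ to its last two.

If $n$ is odd, then $b_m=0$, so $\eta\mapsto\eta\wedge e_{n+1}$ is a chain map $K(n)\to K(2m)$ commuting with $\pi_0$. Its composite with $\phi$ lands in the truncation $\tau^{\le n}Y$. The same argument then applies to $\tau^{\le n}Y$, which contains $A$ and has quotient \eqref{layers} without the last summand.
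\end{proof}

Next we keep the length of the sequence equal to $n$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{a single power of $I$ annihilates $\H_1(\ww,R)$ for all sequences $\ww=x_{i_1}^{k_1},\dots,x_{i_s}^{k_s}$ with distinct indices and positive exponents.}
\end{equation}
It holds for a regular sequence in a local ring. It also holds for a system of parameters of a generalized Cohen--Macaulay local ring, because there a single power of the maximal ideal annihilates the positive Koszul homology of all partial systems of parameters \cite[Section 8.1]{BH}.

\begin{thm}\label{two}
There is a sequence $\zz$ of $n$ elements of $I$ with $\V(\zz)=\V(\xx)$ for which, writing $H_i=\H_i(\zz,M)$, there are exact sequences
\begin{gather*}
0\to\bigoplus_{s=0}^{n-1}\syz^sH_1\to E'\to\bigoplus_{s=1}^n\syz^sH_0\to0,\\
0\to\bigoplus_{s=2}^n\syz^sH_0\to E\to E'\to0
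\end{gather*}
with $M$ a direct summand of $E$. If \eqref{star} holds, one can take $\zz=\xx^k$ for every large $k$.
\end{thm}

\begin{proof}
For a sequence $\zz=z_1,\dots,z_n$ in $I^c$, let $X^0=M$ and $X^s=M/(z_1,\dots,z_{s-1})M$ for $1\le s\le n$. Let $X^{s-1}\to X^s$ be multiplication by $z_s$. (This is a finite version of the complexes of generalized fractions of \cite{SZ}.) Call $\zz$ \emph{good} if there are ideals $\q_0,\dots,\q_n$ with $z_{s+1},\dots,z_n\in\q_s$ and $\q_n=0$, such that the submodules $U^s=\q_sX^s$ satisfy \eqref{U}.

\medskip\noindent\emph{Step 1: a good sequence satisfies the conclusion.}
Put $Q=K(n)_1/dK(n)_2$, with the induced map $\partial:Q\to M$. Let $\pr_s:Q\to H_0$ take the coefficient of $e_s$. Let $W$ be the direct sum, over $1\le s\le n$, of the complexes $Q\xrightarrow\partial M$ placed in degrees $s-1$ and $s$. Thus $W^0=Q$, $W^n=M$, and $W^s=M\oplus Q$ for $0<s<n$. The maps $(u,q)\mapsto\bar u-\pr_{s+1}q$ define a surjective chain map $W\to\bigoplus_{s=1}^{n-1}H_0[-s]$. Let $Y$ be its kernel. We have exact triangles
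$$
\bigoplus_{s=0}^{n-1}H_1[-s]\to W\to\bigoplus_{s=1}^nH_0[-s]\rightsquigarrow,\qquad
\bigoplus_{s=2}^nH_0[-s]\to Y\to W\rightsquigarrow .
$$
By Remark \ref{C} and Lemma \ref{crit}, it suffices to construct $\phi$, $\psi$ and $\theta$.

Put $\phi^s(\xi)=(\pi_s\xi,\pi_{s+1}\xi)$, omitting the first entry for $s=0$ and the second for $s=n$. This lies in $Y^s$, because $\pi_s\xi$ is the coefficient of $e_{s+1}$ in $\pi_{s+1}\xi$. It is a chain map, as
$$
\phi^{s+1}(d\xi)=(d\pi_{s+1}\xi,\ d\pi_{s+2}\xi)=(\partial\pi_{s+1}\xi,\ 0).
$$
Let $\theta^s(\xi)$ be the class of $\pi_s\xi$. This is a chain map, since $d\pi_{s+1}\xi\equiv z_{s+1}\pi_s\xi$ modulo $(z_1,\dots,z_s)M$.

Let $\psi^s(u,q)$ be the class of $u$ in $\bar X^s$, where for $s=0$ we take $u$ to be any lift of $\pr_1q$. If $q$ is represented by $\sum e_iq_i$, then in $\bar X^{s+1}$ we have
$$
\partial q=\sum_iz_iq_i=z_{s+1}q_{s+1}=z_{s+1}u .
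$$
The second equality holds because $z_i$ annihilates $\bar X^{s+1}$ for $i\ne s+1$. The third holds because $q_{s+1}-u\in\zz M$ and $z_{s+1}\zz X^{s+1}\subseteq dU^s$. So $\psi$ is a chain map, and $\psi\phi=\nu\theta$.

\medskip\noindent\emph{Step 2: good sequences exist.}
Take $g_1,\dots,g_n$ as in Remark \ref{fr}(1) and put $z_s=g_s^{k_s}$. Then $X$ has torsion cohomology. As in Step 1 of the preceding proof, Remark \ref{fr}(3) lets us choose $t_0,k_1,t_1,k_2,\dots,t_{n-1},k_n$ in this order, with the $t_s$ nondecreasing and $k_{s+1}\ge\max\{c,t_s\}$, so that \eqref{U} holds for the ideals $\q_s=I^{t_s}$, $s<n$.

\medskip\noindent\emph{Step 3: under \eqref{star}, the sequence $\xx^k$ is good for large $k$.}
For $\ww$ as in \eqref{star} there is an exact sequence
$$
\H_1(\ww,R)\otimes M\to\H_1(\ww,M)\to\Tor_1(R/(\ww),M),
$$
and $I^c$ annihilates the last term. After enlarging $c$, we may assume that $I^c\H_1(\ww,M)=0$ for all such $\ww$. The kernel of $x_l^e$ on $M/\ww M$ is a quotient of $\H_1(\ww,x_l^e;M)$. Hence, if $\ww$ does not involve the index $l$,
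\begin{equation}\label{colon}
x_l^eu\in\ww M\quad\Longrightarrow\quad I^cu\subseteq\ww M .
\end{equation}
What follows is a computation of the kind familiar from $d$-sequences \cite{Hu}.

Let $k\ge nc$ and $z_i=x_i^k$, and put $z_0=0$. Put $\q_s=(x_{s+1}^{(s+1)c},\dots,x_n^{(s+1)c})$, and $\q_{-1}=0$. Fix $0\le s<n$, write $t=(s+1)c$, and put
$$
\vv_l=z_1,\dots,z_{s-1},x_{s+1}^t,\dots,x_l^t\qquad(s\le l\le n).
$$
A cycle in $U^s$ is represented by an element $u\in\vv_nM$, and $I^cu\subseteq(z_1,\dots,z_s)M$ by \eqref{colon}.

Suppose that $u\in\vv_lM$ with $l>s$, say $u\equiv x_l^tv$ modulo $\vv_{l-1}M$. Multiplying by $x_l^c$ gives $x_l^{t+c}v\in(\vv_{l-1},z_s)M$. By \eqref{colon}, $x_l^cv\equiv z_sv'$ modulo $\vv_{l-1}M$ for some $v'$. Hence $u-z_sx_l^{t-c}v'$ lies in $\vv_{l-1}M$. This element is again multiplied into $(z_1,\dots,z_s)M$ by $I^c$, and it differs from $u$ by an element of $z_s\q_{s-1}M$. Descending from $l=n$ to $l=s$, we get $u\in z_s\q_{s-1}M+(z_1,\dots,z_{s-1})M$. This is \eqref{U}.
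\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{one}. Parts (2) and (3) follow from Theorem \ref{two}, apart from the last sentence of (2). For $n=1$ that sentence also follows, since then $E=E'$.

Let $n=2$. Take a good sequence $z_1,z_2$, with $X$ and $\theta$ as in the last proof, and put $\yy=z_1,z_2^2$. Define $Q$, $H_0$ and $H_1$ using $\yy$, and let
$$
Y=(Q\xrightarrow{\partial}M\xrightarrow{z_2}H_0)
$$
in degrees $0,1,2$. Put $\phi^0(\xi)=e_1\xi$, and let $\phi^1,\phi^2$ be induced by $\pi_1,\pi_2$. Let $\psi^0$ be induced by $\pr_1$, and let $\psi^1,\psi^2$ be the natural surjections. These are well-defined chain maps, because $z_1,z_2\in\q_0$ and $z_2\in\q_1$, and they satisfy $\psi\phi=\nu\theta$. The complex $Y$ has the subcomplex $H_1\oplus H_0[-2]$, with quotient quasi-isomorphic to $H_0[-1]$. Now apply Lemma \ref{crit} and Remark \ref{C}.
\end{proof}

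\begin{rem}\label{open}
For a sequence $\xx$ that fails \eqref{star}, we do not know whether a number of extensions independent of $n$ is enough for the particular sequences $\xx^k$. Our construction uses a triangular change of generators and unequal exponents.
\end{rem}

\section{Optimality}\label{opt}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $\m$ and $\Bbbk$ be the maximal ideal and the residue field. The module $\m$ is not free, so there is a nonsplit exact sequence $0\to\Bbbk\to M\to\m\to0$. Then $M$ is locally free on the punctured spectrum, and $\H^0_\m(M)=\Bbbk$ is not a direct summand of $M$.

On the other hand, the inclusion $\H^0_\m(X)\to X$ splits if $X$ has finite length. It also splits if $X$ embeds in a free module, since $\depth R>0$. This property passes to finite sums and direct summands, so it holds throughout $[\fl R]$.
\end{proof}

For the second part we construct an example. Fix $n\ge3$ and a field $\Bbbk$. Let $(R,\m)$ be the localization of $\Bbbk[t_1,\dots,t_n]$ at the origin. Put
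$$
P=\syz^2\Bbbk,\qquad N=\m P,\qquad V=P/N,
$$
using the minimal resolution of $\Bbbk$. Let $0\to Z\to F\to N\to0$ be a minimal free cover, and let
$$
M=F/\m Z,\qquad\rho:M\to N\ \text{ the natural surjection.}
$$
The module $M$ is locally free on the punctured spectrum. Its nonzero local cohomology modules in degrees below $n$ are
$$
\H^0_\m(M)=Z/\m Z,\qquad\H^1_\m(M)=V,\qquad\H^2_\m(M)=\H^2_\m(N)=\H^2_\m(P)=\Bbbk .
$$
Theorem \ref{sharp}(2) is the following statement.

\begin{thm}\label{example}
For every system of parameters $\yy$ in $\m^3$, one has $M\notin[\,\bigoplus_i\H_i(\yy,M)]_2$.
\end{thm}

Fix such a $\yy$ and put $L=M/\yy M$. We need three lemmas.

\begin{lem}\label{kos}
\begin{enumerate}[\rm(1)]
\item $\m\H_i(\yy,M)=0$ for $i>0$.
\item $L=F/\m W$, where $W\subseteq\m F$ is the preimage of $\yy P\subseteq N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $C=\tau^{<n}\RG M$ has three nonzero cohomology modules, each annihilated by $\m$. So $\m^3$ acts as zero on $C$ in the derived category, and $\K(\yy,R)\otimes C$ is a sum of shifts of $C$. The cone of $C\to\RG M$ is concentrated in cohomological degree $n$. Hence $\H_i(\yy,M)=\H_i(\K(\yy,R)\otimes\RG M)$ agrees with $\H_i(\K(\yy,R)\otimes C)$ for $i>0$.

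(2) We have $W\subseteq\m F$, since $\yy P\subseteq\m N$ and $Z\subseteq\m F$. For $a\in\m$ and $p\in P$, let $\{ap\}\in F$ denote a lift of $ap$. Then $a\{bp\}-b\{ap\}\in Z$ for $a,b\in\m$. Write a term $y$ of $\yy$ as $\sum_ju_jb_j$ with $u_j,b_j\in\m$. Modulo $\m Z$,
$$
a\{yp\}\equiv\sum_ju_ja\{b_jp\}\equiv\sum_ju_jb_j\{ap\}=y\{ap\}.
$$
The module $W$ is generated by $Z$ and the $\{yp\}$, and $F$ is generated by $Z$ and the $\{ap\}$. Therefore $\m W=\m Z+\yy F$.
\end{proof}

\begin{lem}\label{lin}
For $i\le2$, the functor $\Ext^i(\Bbbk,-)$ vanishes on each of the maps $N\to P$, $\rho:M\to N$ and $R/\m^2\to\Bbbk$.
\end{lem}

\begin{proof}
All the modules involved are localizations of graded ones, so we may argue with degrees. Let $X$ be generated in degree $e$ with a linear resolution. Then $\Tor_j(\Bbbk,X)$ lives in degree $e+j$, while $\Tor_j(\Bbbk,\m X)$ lives in higher degrees. So $\Tor_j(\Bbbk,\m X)\to\Tor_j(\Bbbk,X)$ is zero for all $j$. It follows that $\Tor_j(\Bbbk,\m X)$ is a quotient of $\Tor_{j+1}(\Bbbk,X/\m X)$, so $\m X$ has a linear resolution too. Since $\Ext^i(\Bbbk,-)\cong\Tor_{n-i}(\Bbbk,-)$, every functor $\Ext^i(\Bbbk,-)$ vanishes on $\m X\to X$.

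This applies to $X=P$, hence to $N$, hence to $Z$; it also applies to $\m$. The case $X=P$ gives the first map. For $i\le2$ we have $\Ext^i(\Bbbk,R)=0$, so $\Ext^i(\Bbbk,F/Z)$ embeds in $\Ext^{i+1}(\Bbbk,Z)$. Thus the case $X=Z$ gives the second map, and the case $X=\m$ gives the third in the same way.
\end{proof}

\begin{lem}\label{ghost}
The map $\Ext^2(L,\rho):\Ext^2(L,M)\to\Ext^2(L,N)$ is zero.
\end{lem}

\begin{proof}
Put $\bar L=F/W=N/\yy P$, a module of finite length. We first show that $\Ext^2(\bar L,N)\to\Ext^2(\bar L,P)$ is zero.

Let $\sigma\in\Ext^2(\Bbbk,P)$ be the class of the beginning of the minimal resolution of $\Bbbk$. Since $n\ge3$, every element of $\Ext^2(\bar L,P)$ has the form $\sigma f$ with $f:\bar L\to\Bbbk$. Suppose that $\sigma f$ comes from $\Ext^2(\bar L,N)$. Then $\kappa f=0$, where $\kappa\in\Ext^2(\Bbbk,V)$ is the image of $\sigma$. Let $f':N\to\Bbbk$ be induced by $f$, and let $\delta\in\Ext^1(V,N)$ be the class of $0\to N\to P\to V\to0$. Then $\kappa f'\delta=0$.

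The coordinates of $\kappa$ form a basis of $\Ext^2(\Bbbk,\Bbbk)$. So $\Ext^2(\Bbbk,\Bbbk)$ annihilates each coordinate of $f'\delta\in\Ext^1(V,\Bbbk)$. As $\Ext^*(\Bbbk,\Bbbk)$ is an exterior algebra on $n\ge3$ generators, $f'\delta=0$. Thus $f'$ extends to $P$, and so vanishes on $\m P=N$. Hence $f=0$, as required.

Consequently $\Ext^1(\bar L,V)\to\Ext^2(\bar L,N)$ is surjective. The map $\Ext^1(\bar L,V)\to\Ext^1(L,V)$ is zero, because every homomorphism $W\to V$ kills $\m W$. So $\Ext^2(\bar L,N)\to\Ext^2(L,N)$ is zero. By the exact sequence $0\to W/\m W\to L\to\bar L\to0$, the map
$$
\Ext^2(L,N)\to\Ext^2(W/\m W,N)
$$
is injective. Finally, $\Ext^2(W/\m W,\rho)=0$ by Lemma \ref{lin}.
\end{proof}

The rest is an argument in the style of the ghost lemma \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{example}]
Put $\Psi^i(X)=\Ext^i(\m,\RG X)$. These functors have long exact sequences and vanish for $i<\depth X$. On modules of finite length, $\Psi^1=\Ext^2(\Bbbk,-)$. The sequence $0\to\m\to R\to\Bbbk\to0$ gives a natural exact sequence
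$$
\Ext^2(\Bbbk,X)\to\H^2_\m(X)\xrightarrow{\omega_X}\Psi^2(X).
$$
We make three observations.

\smallskip\noindent
(a) \emph{The map $\omega_N$ is injective.} Indeed, $\H^2_\m(N)\to\H^2_\m(P)$ is bijective, and $\Ext^2(\Bbbk,N)\to\Ext^2(\Bbbk,P)$ is zero by Lemma \ref{lin}.

\smallskip\noindent
(b) \emph{If $B\in[\fl R]$, then $\omega_B$ kills the socle of $\H^2_\m(B)$.} We may assume that $B=\syz^jH$ with $H$ of finite length. Then $\H^2_\m(B)=0$ unless $j=2$. For $j=2$ we have $\depth B\ge2$, so $\Ext^2(\Bbbk,B)$ maps onto the socle.

\smallskip\noindent
(c) \emph{If $A\in[\Bbbk\oplus L]$, then $\Psi^2(\rho f)=0$ for every $f:A\to M$.} As $\Psi^2(R)=0$, we may assume that $A=\syz^jH$ with $H=\Bbbk$ or $H=L$. For $j\ge3$ we have $\Psi^2(A)=0$. For $j=0$ we have $\rho f=0$, since $\depth N>0$. If $j=2$, or if $j=1$ and $H=\Bbbk$, then the class of $\rho f$ in $\Ext^j(H,N)$ is zero by Lemmas \ref{lin} and \ref{ghost}. So $\rho f$ factors through a free module, and $\Psi^2(\rho f)=0$.

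There remains $A=\syz L=\m W$. Since $\depth P=2$, we have $\Ext^1(L,P)=0$. So $\rho f$ extends to a map of exact sequences from $0\to\m W\to F\to L\to0$ to $0\to N\to P\to V\to0$. As $\m W\subseteq\m^2F$, the induced map $L\to V$ factors through $F/\m^2F\to F/\m F$. Hence it is zero on $\Psi^1$, by Lemma \ref{lin}. The connecting map $\Psi^1(L)\to\Psi^2(\m W)$ is surjective, so $\Psi^2(\rho f)=0$.

\smallskip
Now suppose that the theorem fails. By Lemma \ref{kos}(1), there is an exact sequence $0\to A\to E\to B\to0$ with $A,B\in[\Bbbk\oplus L]$, together with maps $\iota:M\to E$ and $\varpi:E\to M$ such that $\varpi\iota=1_M$. Let $h$ generate $\H^2_\m(M)=\Bbbk$. By (b), the element $\omega_E(\iota h)$ maps to zero in $\Psi^2(B)$, so it comes from $\Psi^2(A)$. By (c), it is killed by $\Psi^2(\rho\varpi)$. This says that $\omega_N(\rho h)=0$. Since $\rho h\ne0$, this contradicts (a).
\end{proof}

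To compare with Theorem \ref{main}, take $\xx=t_1^3,\dots,t_n^3$. Every sequence of $n$ elements of $(\xx)$ with zero set $\V(\xx)$, in particular every $\xx^k$, is a system of parameters in $\m^3$. So two extensions are necessary in parts (2) and (3), and the sequence in part (1) cannot be shortened to length $n$.

\section{Generation of subcategories}\label{subcat}

\begin{proof}[Proof of Corollary \ref{gen}]
The category $\mod^\Phi(R)$ contains $\e^\Phi(R)$ and the projective modules, and is closed under syzygies, extensions and direct summands. So it contains $[\e^\Phi(R)]_2$.

Conversely, let $M\in\mod^\Phi(R)$, and choose $\xx$ so that $\V(\xx)$ is the nonfree locus of $M$. For the sequence $\yy$ of Theorem \ref{main}(1), the modules $\H_i(\yy,M)$ are supported in $\V(\yy)=\V(\xx)\subseteq\Phi$. Hence $M\in[\e^\Phi(R)]_2$.
\end{proof}

\begin{cor}
The smallest resolving subcategory containing a Serre subcategory $\X$ of $\mod R$ is $[\X]_2$.
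\end{cor}

\begin{proof}
By Gabriel's classification \cite{G}, $\X=\e^\Phi(R)$ for some $\Phi$. So $[\X]_2=\mod^\Phi(R)$ is resolving, and it lies in every resolving subcategory containing $\X$.
\end{proof}

\begin{rem}
For a local ring of dimension $d$, Corollary \ref{gen} replaces the ball $[\fl R]_{d+1}$ of \cite[Corollary 1.3(1)]{T} by $[\fl R]_2$. By Theorem \ref{sharp}(1), the index $2$ is the least possible for every local ring of positive depth other than a discrete valuation ring.
\end{rem}

\end{document}
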